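\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}

\begin{document}

\title[The lower norm of the centered maximal operator]{Sharp asymptotics for the lower norm of the centered Hardy-Littlewood maximal operator on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the centered Hardy-Littlewood maximal operator on $\R$, and let $\varepsilon_p$ be the largest number such that $\|Mf\|_p\ge(1+\varepsilon_p)\|f\|_p$ for all $f\in L^p(\R)$. With $\theta=(4-\sqrt2)/7$, we show that $\varepsilon_p$ is comparable to $\theta^pp^{-\theta}/(p-1)$ uniformly in $1<p<\infty$, and that $\varepsilon_p\sim\sqrt2(1+\sqrt2)^\theta\,\theta^pp^{-1-\theta}$ as $p\to\infty$. We also improve the known explicit lower bounds for every $p$.
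\end{abstract}

\maketitle

\section{Introduction}

The centered maximal function of a locally integrable function $f$ on $\R^d$ is
\begin{equation*}
Mf(x)=\sup_{r>0}\frac{1}{|B_r(x)|}\int_{B_r(x)}|f(y)|\,dy.
\end{equation*}
It dominates $|f|$ almost everywhere, and one may ask whether it must be larger in norm by a definite factor, that is, whether for some $\varepsilon>0$
\begin{equation}\label{lerner}
\|Mf\|_{L^p(\R^d)}\ge(1+\varepsilon)\|f\|_{L^p(\R^d)}\quad\text{for all }f\in L^p(\R^d).
\end{equation}
Lerner \cite{Ler} raised this question for the uncentered operator and settled it on the line. Ivanisvili, Jaye and Nazarov \cite{IJN} did so in all dimensions. In the centered case (\ref{lerner}) fails if $d\ge3$ and $p>d/(d-2)$, because $M$ then has nonzero fixed points in $L^p$ \cite{Ko}.

From now on $d=1$, $1<p<\infty$, and $\varepsilon_p$ is the largest $\varepsilon$ for which (\ref{lerner}) holds. Ivanisvili and Zbarsky \cite{IZ} obtained
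\begin{equation}\label{boundIZ}
(1+\varepsilon_p)^p\ge\frac{p}{2(p-1)},
\end{equation}
so that $\varepsilon_p>0$ for $p<2$. Positivity for all $p$ is due, independently, to P\'erez L\'azaro \cite{PL} and to Zbarsky \cite{Zb}. The latter also treats $d=2$, and points out that his method gives no asymptotics in $p$. The estimate in \cite{PL} is explicit:
\begin{equation}\label{boundPL}
(1+\varepsilon_p)^p\ge1+\left(\frac{A_p-1}{A_p^n-1}\right)^p\left[\left(\frac{\gamma_np}{p-1}\right)^{1/p}-1\right]^p.
\end{equation}
Here $\gamma_n$ is a certain sequence increasing from $\gamma_1=1/2$ to $1$, the integer $n$ is chosen to make the bracket positive, and $A_p$ is the norm of $M$ on $L^p(\R)$. Madrid \cite{Ma} has recently shown that $A_p=p/(p-1)$. The gain in (\ref{boundPL}) decays faster than any exponential as $p\to\infty$ (see Remark \ref{rem_compare}).

We determine the order of $\varepsilon_p$ in the whole range of exponents, and its exact asymptotic behavior for large $p$.

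\begin{theorem}\label{theo_main}
Let
\begin{equation*}
\theta=\frac{4-\sqrt2}{7}=0.3693\ldots,\qquad K=\sqrt2\,(1+\sqrt2)^\theta=1.958\ldots.
\end{equation*}
Then
\begin{equation}\label{asymp}
\varepsilon_p=(K+o(1))\,\frac{\theta^p}{p^{1+\theta}}\quad\text{as }p\to\infty.
\end{equation}
Furthermore, there is an absolute constant $C$ such that
\begin{equation}\label{order}
\frac1C\,\frac{\theta^p}{(p-1)p^\theta}\le\varepsilon_p\le C\,\frac{\theta^p}{(p-1)p^\theta}\quad\text{for all }1<p<\infty.
\end{equation}
\end{theorem}

The number $\theta$ comes from the truncated tent $(1-|x|)\chi_{\{|x|\le1-\theta\}}$, which agrees with its maximal function on its support. For the upper bound on $\varepsilon_p$ we cut the tent slightly lower and make it oscillate rapidly near the ends. For the lower bound we show that a peak of $f$ on which $Mf-f$ is very small, down to about $\theta$ times its height, must be close to this tent. We then estimate $Mf-f$ sharply on both sides of the peak.

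Unlike \cite{PL,Zb}, we do not iterate $M$. Our main tool is a monotonicity formula (Lemma \ref{lem_mono}) for a stationary version of the recursion that defines $\gamma_n$ in \cite{PL}. The same one-sided averages appear in the treatment of unimodal functions in \cite{IZ}. This formula, together with a refinement of the level set estimate in \cite{IZ}, also gives explicit constants.

\begin{theorem}\label{theo_explicit}
For every $1<p<\infty$,
\begin{equation*}
(1+\varepsilon_p)^p\ge\max\left\{\frac{p}{p-(1-\log2)^{p-1}},\ \frac{p}{(p-1)\big(\sqrt2+(2-\sqrt2)2^{-p/2}\big)}\right\}.
\end{equation*}
\end{theorem}

This is strictly better than (\ref{boundIZ}) and (\ref{boundPL}) for every $p$. For instance, it gives $\varepsilon_2\ge0.086$, while (\ref{boundPL}) gives about $0.0014$. We do not obtain the exact value of $\varepsilon_p$ for a fixed $p$, nor the analogue of (\ref{asymp}) as $p\to1$.

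\section{Definitions and lemmas}

\begin{definition}\label{def_basic}
Throughout, $f\ge0$ is a nonzero continuous function with compact support, and
\begin{equation*}
g=Mf,\qquad E_t=\{g>t\}\quad(t>0),\qquad\mu=1-\log2.
\end{equation*}
\end{definition}

The function $g$ is continuous, $g\ge f$, and $g(x)=O(1/|x|)$. Thus $E_t$ is open and bounded, and $g=t$ at the endpoints of each component $(a,b)$ of $E_t$. Averaging over intervals centered at those endpoints, we find
\begin{equation}\label{ends}
\int_a^yf\le2t(y-a),\qquad\int_y^bf\le2t(b-y),\qquad a\le y\le b.
\end{equation}
Since $f^p\le fg^{p-1}$ and $M$ is continuous on $L^p$, a density argument shows that
\begin{equation}\label{reduction}
\text{if }\int fg^{p-1}\le A\int g^p\text{ for all such }f,\text{ then }(1+\varepsilon_p)^{-p}\le A.
\end{equation}

\begin{lemma}\label{lem_mono}
Let $\varphi:[0,L]\to\R$ be continuous, and set $\Phi(x)=\int_0^{\min(x,L)}\varphi$ for $x\ge0$. Suppose that $\varphi(x)\ge\Phi(2x)/(2x)$ for $0<x<L$. Then,
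\begin{enumerate}
\item $\Phi(L)\ge2\mu L\varphi(0)$.
\item If $\varphi\ge0$, then $\Phi(x)/x\ge\varphi(0)(1-x/L)$ for $0<x\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\begin{equation*}
P(x)=\frac{\Phi(x)}{x}-\int_x^{2x}\frac{\Phi(y)}{y^2}\,dy
\end{equation*}
satisfies $xP'(x)=\varphi(x)-\Phi(2x)/(2x)\ge0$ on $(0,L)$. Since $P(0^+)=\mu\varphi(0)$ and $P(L)=\Phi(L)/(2L)$, part 1 follows.

For part 2, let $v(x)=\varphi(0)(1-x/L)-\Phi(x)/x$. Then $v$ is bounded above on $(0,\infty)$ and $v\le0$ on $[L,\infty)$. For $0<x\le L$,
\begin{equation*}
v(x)-\int_x^{2x}v(y)\frac{dy}{y}=\mu\varphi(0)-P(x)\le0.
\end{equation*}
Hence $\sup v_+\le(\log2)\sup v_+$, and so $v\le0$.
\end{proof}

\begin{lemma}\label{lem_spread}
Let $a<z\le b$ and $\Lambda>0$. Suppose that $\int_a^y(f-\min(g,\Lambda))>0$ for all $y\in[z,b]$. Then there is $c\in[a,z)$ such that
\begin{equation*}
\int_c^bf>2\mu\Lambda(b-c),\qquad\frac1x\int_c^{c+x}f\ge\Lambda\Big(1-\frac{x}{b-c}\Big)\quad(0<x\le b-c).
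\end{equation*}
\end{lemma}

\begin{proof}
Let $c$ be the last zero in $[a,b]$ of $y\mapsto\int_a^y(f-\min(g,\Lambda))$. Put $L=b-c$ and $\varphi(x)=\min(g(c+x),\Lambda)$. Then $\int_c^{c+x}f>\Phi(x)$ for all $x>0$. In particular there are points arbitrarily close to $c$ where $f>\min(g,\Lambda)$. At such points $g>\Lambda$, so $\varphi(0)=\Lambda$. Moreover,
\begin{equation*}
g(c+x)\ge\frac1{2x}\int_c^{c+2x}f\ge\frac{\Phi(2x)}{2x}\qquad\text{and}\qquad\Lambda\ge\frac{\Phi(2x)}{2x}.
\end{equation*}
Both assertions now follow from Lemma \ref{lem_mono}.
\end{proof}

The next lemma is all that is needed for Theorem \ref{theo_explicit}.

\begin{lemma}\label{lem_level}
Every component $I=(a,b)$ of $E_t$ satisfies
\begin{equation*}
\int_If\le\int_I\min(g,t/\mu),\qquad\int_If\le\sqrt2\,t|I|+(2-\sqrt2)\,t\,|I\cap E_{\sqrt2t}|.
\end{equation*}
\end{lemma}

\begin{proof}
If the first inequality failed, Lemma \ref{lem_spread} with $z=b$ and $\Lambda=t/\mu$ would give $\int_c^bf>2t(b-c)$, contrary to (\ref{ends}).

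For the second, let $\Delta=2t|I|-\int_If\ge0$. If $x\in I$ is at distance $r$ from $\partial I$, then (\ref{ends}) gives $\int_{x-r}^{x+r}f\ge\int_If-2t(|I|-2r)=4tr-\Delta$. So $g(x)>\sqrt2t$ as soon as $2r(2-\sqrt2)t>\Delta$. Therefore $(2-\sqrt2)t\,|I\setminus E_{\sqrt2t}|\le\Delta$, which is the claim.
\end{proof}

We shall also use Lemma \ref{lem_mono} to compare $g$ with an affine function.

\begin{lemma}\label{lem_line}
Let $b\in\R$, $Z>0$, $\eta\ge0$, and let $\ell$ be affine. Suppose that $g(b)\le\ell(b)$ and that $\int_y^b(f-\ell)\ge-\eta$ for $b-Z\le y\le b$. Then
\begin{equation*}
\int_b^{b+Z}(g-f)\ge\int_b^{b+Z}(g-\ell)_+-\eta.
\end{equation*}
\end{lemma}

\begin{proof}
With $D(y)=\int_b^y(f-\min(g,\ell))$, the claim is that $D(b+Z)\le\eta$. Suppose not, and let $c$ be the first point of $(b,b+Z]$ where $D(c)=D(b+Z)$. Then $D<D(c)$ on $[b,c)$, and $g(c)\ge\ell(c)$ as in the proof of Lemma \ref{lem_spread}. Put $L=c-b$ and $\varphi(x)=\min\big((g-\ell)(c-x),0\big)$, so that $\varphi(0)=0$. We have
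\begin{align*}
\int_{c-x}^c(f-\ell)&=D(c)-D(c-x)+\Phi(x)>\Phi(x),&&0<x\le L,\\
\int_{c-x}^c(f-\ell)&\ge-\eta+D(c)+\Phi(L)>\Phi(x),&&L\le x\le2L.
\end{align*}
Since $\ell$ equals its centered averages, $(g-\ell)(c-x)>\Phi(2x)/(2x)$ for $0<x\le L$. As $\Phi\le0$, Lemma \ref{lem_mono} applies and gives $\Phi(L)\ge0$. Taking $x=L$ we obtain $g(b)>\ell(b)$, a contradiction.
\end{proof}

In the rest of this section $p$ is large. All terms $O(\cdot)$ and $o(\cdot)$ refer to $p\to\infty$, and are uniform in $f$ and in the levels and intervals considered. We fix
\begin{equation*}
b=1-\theta,\qquad q=2-3\theta,\qquad\delta=K\theta^pp^{-\theta},
\end{equation*}
and we use freely the identities
\begin{equation*}
\theta=\sqrt2(1-2\theta),\qquad q=(1+\sqrt2)\theta=\sqrt2\,b,\qquad b-\frac{\theta^2}{2b}=\frac{\theta q}{b}.
\end{equation*}
The factor $Kp^{-\theta}$ will come from the inequality of weighted means: for $\alpha,\beta>0$,
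\begin{equation}\label{amgm}
q\Big(\frac{\sqrt2}{p}\alpha^p+\beta^p\Big)=\sqrt2\Big(\theta\,\frac{1+\sqrt2}{p}\alpha^p+(1-\theta)\beta^p\Big)\ge Kp^{-\theta}\big(\alpha^\theta\beta^{1-\theta}\big)^p,
\end{equation}
with equality when $(\alpha/\beta)^p=p/(1+\sqrt2)$.

\begin{definition}\label{def_good}
Set
\begin{equation*}
\zeta=p^{-2/3},\qquad\kappa=p^{-4/5},\qquad\xi=\exp(-p^{1/4}),\qquad s=\theta e^\zeta.
\end{equation*}
For $\lambda>0$, a \emph{$\lambda$-interval} is a component $I$ of $E_{s\lambda}$. We associate with it the quantity
\begin{equation*}
B(I)=\int_\lambda^{e^\kappa\lambda}pt^{p-1}|I\cap E_t|\,dt,
\end{equation*}
and we call it \emph{good} if $\int_I(g-f)<\xi^9\int_I(g-\lambda)_+$. For $0<t\le s\lambda$ we write $J_t(I)$ for the component of $E_t$ containing $I$. Finally, we put
\begin{equation*}
W_\lambda=[\theta\lambda p^{-3/p},\,\theta\lambda e^\kappa p^{2/p}]\subset(0,s\lambda).
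\end{equation*}
\end{definition}

After multiplying $f$ by a constant and making an affine change of variable, we may study any given $\lambda$-interval under the normalization $\lambda=1$, $I=(-b,b)$. By the \emph{tent with vertex $(c,\Lambda)$} we mean the function on $I$ whose graph consists of the segments joining $(c,\Lambda)$ to $(-b,s)$ and to $(b,s)$.

The proof of the next lemma starts with a quantitative form of the fact that fixed points of $M$ are superharmonic, which is used in \cite{Ko,Zb}.

\begin{lemma}\label{lem_tent}
Let $I=(-b,b)$ be a good $1$-interval. There is a tent $T$, with vertex $(c,\Lambda)$, such that
\begin{enumerate}
\item $c=O(\zeta)$ and $1-O(p^{-2})\le\Lambda\le1+O(\zeta)$.
\item $\int_I(T-f)_+=O(p^{-6/5})$ and $\int_{I\cap\{|x|\ge1/4\}}(T-f)_+=O(\xi)$.
\item $B(I)\le(2+o(1))\Lambda_*^p/p$, where $\Lambda_*=\min(\Lambda,e^\kappa p^{1/p})$.
\end{enumerate}
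\end{lemma}

\begin{proof}
\emph{Step 1: a concave approximation.} Let $\eta=\int_I(g-f)$. By (\ref{ends}), $\int_If\le4sb\le1$. So $\eta<\xi^9(\eta+1)$, and $\eta\le2\xi^9$.

Let $\rho=\xi^3$, and let $u$ be the convolution of $f$ with $e^{-|x|/\rho}/(2\rho)$. This kernel is an average of normalized indicators of intervals centered at $0$, so $0\le u\le g$. Also $\rho^2u''=u-f$ and $\rho|u'|\le u$. Since $g(\pm b)=s$,
\begin{equation*}
\int_I(g-u)=\eta-\rho^2\big(u'(b)-u'(-b)\big)\le\eta+2\rho s.
\end{equation*}
Let $v$ solve $\rho^2v''=f-g$ on $I$, with $v(\pm b)=0$. Then $0\le v\le\eta/\rho^2\le2\xi^3$. The function $h_0=u+v$ is nonnegative, it is concave because $\rho^2h_0''=u-g$, and $\|h_0-g\|_{L^1(I)}=O(\xi^3)$. Its integral is $O(1)$, and hence so are its maximum and its total variation.

Suppose that $h_0(x)<s-\xi$ at a point with $|x|\le(1-\xi)b$. By concavity, the same inequality holds on all of $[-b,x]$ or on all of $[x,b]$. Since $g>s$ on $I$, this forces $\|h_0-g\|_{L^1(I)}\ge b\xi^2$, which is impossible. Consequently $h(x)=h_0((1-\xi)x)+\xi$ is concave on $[-b,b]$, and
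\begin{equation}\label{approx}
h\ge s,\qquad\|h-f\|_{L^1(I)}+\|h-g\|_{L^1(I)}=O(\xi).
\end{equation}

\emph{Step 2: the height of $h$.} Let $\Lambda_0=h(c_0)$ be the maximum of $h$. Since $I$ is good, the integral of $(g-1)_+$ over one half of $I$ exceeds $\eta$. By symmetry, suppose that it is the left half. Then for $0\le y\le b$,
\begin{equation*}
\int_{-b}^y(f-\min(g,1))=\int_{-b}^y(g-1)_+-\int_{-b}^y(g-f)>0.
\end{equation*}
By Lemma \ref{lem_spread}, the mean of $f$ over some subinterval of $I$ of length $p^{-2}$ is at least $1-p^{-2}/b$. So (\ref{approx}) gives $\Lambda_0\ge1-O(p^{-2})$. In particular $\Lambda_0>2s$.

\emph{Step 3: the shape of $h$.} Let $T_0$ be the tent with vertex $(c_0,\Lambda_0)$; it has only one side if $c_0=\pm b$. Then $T_0\le h$. Let $y_-<y_+$ be the endpoints of the interval $\{T_0>2s\}$. By (\ref{ends}) and (\ref{approx}), the integrals of $h-2s$ over $(y_-,b)$ and over $(-b,y_+)$ are at most $O(\xi)$. Computing the corresponding integrals of $T_0-2s$, we obtain
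\begin{align*}
\frac{N+c_0s^2}{2(\Lambda_0-s)}+\int_{c_0}^b(h-T_0)&\le O(\xi),\\
\frac{N-c_0s^2}{2(\Lambda_0-s)}+\int_{-b}^{c_0}(h-T_0)&\le O(\xi),
\end{align*}
where $N=b\,(2(\Lambda_0-2s)^2-s^2)$. Because $2(1-2\theta)^2=\theta^2$, Step 2 shows that $N\ge-O(\zeta)$. The sum of the two inequalities therefore gives $N=O(\zeta)$ and $\int_I(h-T_0)=O(\zeta)$. Hence $\Lambda_0=1+O(\zeta)$, and the two inequalities taken separately give $c_0=O(\zeta)$. On each side of $c_0$ the function $h-T_0$ is nonnegative and concave, so it is at most twice its mean there. Thus
\begin{equation}\label{shape}
h(x)=1-|x|+O(\zeta),\qquad|x|\le b.
\end{equation}

\emph{Step 4: the choice of $T$.} Let $w=p^{-3/5}$, so that $\zeta=o(w)$. Let $\ell_\pm$ be the affine functions with $\ell_\pm(\pm w)=h(\pm w)$ and $\ell_\pm(\pm b)=s$, and put $T=\min(\ell_+,\ell_-)$. By (\ref{shape}), $T$ is a tent whose vertex satisfies $c=O(\zeta)$ and $\Lambda=1+O(\zeta)$, and $T-h=O(\zeta)$. Since $h$ is concave and $h(\pm b)\ge s$,
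\begin{equation*}
h\le T\ \text{ on }[-w,w],\qquad h\ge T\ \text{ on }I\setminus[-w,w].
\end{equation*}
As $|c_0|<w$, we have $\Lambda\ge\Lambda_0$, which proves part 1. Part 2 follows from (\ref{approx}) and $w\zeta\le p^{-6/5}$.

Finally, $B(I)\le\int_I\min(g,e^\kappa)^p$. This integral is at most $2e^{p\kappa}$. By (\ref{approx}) and (\ref{shape}), it is also at most
\begin{equation*}
\int_Ih^p+O(pe^{p\kappa}\xi)\le\int_IT^p+2(1-w/2)^p+O(pe^{p\kappa}\xi)\le(2+o(1))\frac{\Lambda^p}{p}.
\end{equation*}
In the last step we used that $\Lambda^p\ge1-o(1)$ and that both error terms are $o(1/p)$. This proves part 3.
\end{proof}

We now estimate $g-f$ just outside a good interval. As usual, $2I$ is the interval with the same center as $I$ and twice its length.

\begin{lemma}\label{lem_cost}
To each good $\lambda$-interval $I$ one can assign a number $t_0>0$ such that, with $t_j=t_0p^{j/p}$, we have $[t_{-2},t_1]\subset W_\lambda$ and
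\begin{enumerate}
\item $\int_{2I\setminus I}f=O(\zeta)\lambda|I|$.
\item $\delta B(I)=O(p^{-1-\theta})\,t_0^p|I|$.
\item $\displaystyle\delta B(I)\le(1+o(1))\int_{t_{-1}}^{t_1}(p-1)t^{p-2}\Big(\int_{J_t(I)}(g-f)\Big)dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize so that $\lambda=1$ and $I=(-b,b)$. In the notation of Lemma \ref{lem_tent}, take $t_0=\theta\Lambda_*$. Then $[t_{-2},t_1]\subset W_1$ and
\begin{equation}\label{budget}
\delta B(I)\le(2+o(1))Kp^{-1-\theta}t_0^p,
\end{equation}
which gives part 2.

\emph{Step 1: four auxiliary levels.} Define
\begin{equation*}
m_\pm=\int_b^{2b}f(\pm x)\,dx,\qquad r_\pm=\frac1{2q}\int_{b-q}^{2b}f(\pm x)\,dx.
\end{equation*}
For $z\ge0$, the interval with center $b+z$ and radius $q+z$ contains $[b-q,2b]$. Hence
\begin{equation}\label{outer}
g(\pm(b+z))\ge\frac{qr_\pm}{q+z},\qquad z\ge0,
\end{equation}
and in particular $r_\pm\le s$. On the other hand, $b-q=-b+\theta$. Integrating $T$ and using part 2 of Lemma \ref{lem_tent}, we get
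\begin{equation}\label{mass}
2qr_\pm-m_\pm\ge qs+(\Lambda-s)\Big(b-\frac{\theta^2}{2(b\pm c)}\Big)-O(p^{-6/5}).
\end{equation}
The right side is $2q\theta+O(\zeta)$. So $r_\pm=\theta+O(\zeta)$ and $m_\pm=O(\zeta)$, which gives part 1. Now set
\begin{equation*}
\alpha_\pm=r_\pm-\frac{s-r_\pm}{\sqrt2}-p^{-6/5},\qquad\beta_\pm=r_\pm-\frac{m_\pm}{q}.
\end{equation*}
These numbers satisfy
\begin{equation*}
\theta\alpha_\pm+(1-\theta)\beta_\pm=\frac bq(2qr_\pm-m_\pm)-(1-2\theta)s-\theta p^{-6/5}.
\end{equation*}
When we average (\ref{mass}) over the two signs, the terms linear in $c$ cancel, and $c^2=O(p^{-4/3})$. Therefore
\begin{equation*}
\frac12\sum_\pm\big(\theta\alpha_\pm+(1-\theta)\beta_\pm\big)\ge\theta\Lambda-O(p^{-6/5}).
\end{equation*}
All four numbers $\alpha_\pm,\beta_\pm$ are $\theta+O(\zeta)$, so this arithmetic mean differs by $O(\zeta^2)$ from the geometric mean with the same weights. It follows that
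\begin{equation}\label{geomean}
\prod_\pm\big(\alpha_\pm^\theta\beta_\pm^{1-\theta}\big)^{p/2}\ge(1-o(1))\,t_0^p.
\end{equation}

\emph{Step 2: estimates at a fixed level.} Let $t\in[t_{-1},t_1]$, so that $t=\theta+O(\zeta)$. Denote by $R_+(t)$ and $R_-(t)$ the integrals of $g-f$ over the parts of $J_t(I)$ to the right and to the left of $I$. We claim that
\begin{equation}\label{twobounds}
R_\pm(t)\ge q(\beta_\pm-t)_+,\qquad R_\pm(t)\ge\frac{q}{\sqrt2\,r_\pm}(\alpha_\pm-t)_+^2-O(\xi).
\end{equation}
By symmetry we consider only $R_+$. Since $\alpha_+,\beta_+\le r_+$, we may assume that $t<r_+$. Put $Z=q(r_+/t-1)=O(\zeta)$. By (\ref{outer}), $[b,b+Z)\subset J_t(I)$. Thus $R_+(t)\ge tZ-m_+=q(\beta_+-t)$.

Next, let $\ell$ be the affine function that agrees with $T$ on $(c,b)$. Then $\ell(b)=s=g(b)$, and the slope of $\ell$ is $-1+O(\zeta)$. By Lemma \ref{lem_line} and part 2 of Lemma \ref{lem_tent},
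\begin{equation*}
R_+(t)\ge\int_0^Z(g-\ell)_+(b+z)\,dz-O(\xi).
\end{equation*}
For $t\le v\le r_+$, put $z=q(1-v/r_+)\in[0,Z]$. Then $g(b+z)\ge v$ by (\ref{outer}), while $\ell(b+z)=s-(1+\sqrt2)(r_+-v)+O(\zeta^2)$. Since $\zeta^2=o(p^{-6/5})$, we obtain $(g-\ell)(b+z)\ge\sqrt2(\alpha_+-v)$. Integration in $v$ completes the proof of (\ref{twobounds}).

\emph{Step 3: integration over the levels.} Let $\bar\alpha_\pm=\min(\alpha_\pm,t_1)$ and $\bar\beta_\pm=\min(\beta_\pm,t_0)$. Then
\begin{align*}
\int_{t_{-1}}^{t_0}(p-1)t^{p-2}(\bar\beta_\pm-t)_+\,dt&=\frac{\bar\beta_\pm^p}{p}+O\Big(t_0^p\,\frac{\log p}{p^2}\Big),\\
\int_{t_0}^{t_1}(p-1)t^{p-2}(\bar\alpha_\pm-t)_+^2\,dt&=\frac{2\bar\alpha_\pm^{p+1}}{p(p+1)}+O\Big(t_0^p\,\frac{\log^2p}{p^2}\Big).
\end{align*}
Indeed, the main terms are the integrals over $(0,\infty)$, and the omitted parts are estimated using $t_{-1}^p=t_0^p/p$ and $t_1-t_{-1}=O(p^{-1}\log p)$. We apply the first bound of (\ref{twobounds}) on $[t_{-1},t_0]$ and the second on $[t_0,t_1]$. The integral in part 3 is then at least
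\begin{equation}\label{cost}
(1-o(1))\,\frac qp\sum_\pm\Big(\frac{\sqrt2}{p}\bar\alpha_\pm^p+\bar\beta_\pm^p\Big)-O\Big(t_0^p\,\frac{\log^2p}{p^2}\Big).
\end{equation}
If $\bar\alpha_\pm=t_1$ or $\bar\beta_\pm=t_0$ for some sign, the sum is at least $t_0^p$, and (\ref{cost}) is at least $(q-o(1))t_0^p/p$. Otherwise the bars can be removed, and by (\ref{amgm}) and (\ref{geomean}) the quantity (\ref{cost}) is at least $(2-o(1))Kp^{-1-\theta}t_0^p$. In both cases part 3 follows from (\ref{budget}).
\end{proof}

The last lemma supplies the examples. Rapidly oscillating test functions are also used in \cite{Ma}, there to make $\|Mf\|_p$ large.

\begin{lemma}\label{lem_example}
Let $0<\tau\le\theta$ and $u(x)=(1-|x|)\chi_{\{|x|\le1-\tau\}}$. Put
\begin{equation*}
\alpha=\frac12-\frac{\tau}{2\sqrt2},\qquad X(t)=t-1+\frac{2-\tau^2}{4t}\quad(0<t\le1/2).
\end{equation*}
Let $G$ be the even function with $G(x)=1-x$ for $0\le x\le1-\alpha$ and $G(X(t))=t$ for $0<t\le\alpha$. Then $Mu\le G$, and
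\begin{equation*}
1-(1+\varepsilon_p)^{-p}\le(p+1)\int_0^\infty G^{p-1}(G-u).
\end{equation*}
\end{lemma}

\begin{proof}
The function $X$ is strictly decreasing, and $X(t)-(1-t)=(2(1-2t)^2-\tau^2)/(4t)$ is positive on $(0,\alpha)$ and vanishes at $\alpha$. So $G$ is well defined and continuous, $G\in L^p$, and $(1-|x|)_+\le G(x)\le1$.

Let $x\ge0$, $r>0$ and $y=x-r$. We check that $\int_{x-r}^{x+r}u\le2rG(x)$. If $x+r\le1$, this follows from the concavity of $1-|x|$. If $y>1-\tau$, the integral vanishes. So assume that $x+r>1$ and $y\le1-\tau$. For $0<t\le1/2$, the function $y\mapsto2ty+\int_y^\infty(1-|z|)_+\,dz$ attains its maximum over $(-\infty,1-2t]$ at $2t-1$. Hence
\begin{equation}\label{tail}
\int_y^\infty u\le\int_y^\infty(1-|z|)_+\,dz-\frac{\tau^2}2\le2t(X(t)-y)\quad\text{if }y\le1-2t.
\end{equation}
If $x\le1-\alpha$, then $r>\alpha$ and $y<1-2\alpha$, so (\ref{tail}) gives
\begin{equation*}
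\int_y^\infty u\le2\alpha(1-\alpha-y)=2r(1-x)-2(r-\alpha)(1-\alpha-x)\le2rG(x).
\end{equation*}
If $x=X(t)$ with $t\le\alpha$, then (\ref{tail}) gives the required bound $2tr$ when $y\le1-2t$. When $y>1-2t$ we have $\int_y^\infty u\le(1-y)^2/2\le t(1-y)\le2tr$. Thus $Mu\le G$.

Now divide $[-1,1]$ into intervals of length $1/n$. In each of them choose a subinterval over which the integral of $G$ equals the integral of $u$ over the whole interval. Let $f_n=G$ on these subintervals and $f_n=0$ elsewhere. The integrals of $f_n$ and $u$ over any interval differ by at most $2/n$. Treating the radii $r\ge n^{-1/2}$ and $r<n^{-1/2}$ separately, we get
\begin{equation*}
Mf_n(x)\le n^{-1/2}+\sup_{|z-x|\le n^{-1/2}}G(z).
\end{equation*}
Since also $Mf_n\le M\chi_{[-1,1]}\in L^p$, Fatou's lemma yields $\limsup_n\|Mf_n\|_p\le\|G\|_p$. On the other hand, $\int f_n^p=\int f_nG^{p-1}\to\int uG^{p-1}$ by the uniform continuity of $G^{p-1}$ on $[-1,1]$. Therefore $(1+\varepsilon_p)^{-p}\ge\int uG^{p-1}/\int G^p$. It remains to note that $\int_0^\infty G^p\ge1/(p+1)$.
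\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{theo_explicit}]
Sum each inequality of Lemma \ref{lem_level} over the components of $E_t$, multiply by $(p-1)t^{p-2}$, and integrate over $t>0$. The first inequality gives
\begin{equation*}
\int fg^{p-1}\le\int_\R\int_0^{g(x)}(p-1)t^{p-2}\min\Big(g(x),\frac t\mu\Big)\,dt\,dx=\Big(1-\frac{\mu^{p-1}}{p}\Big)\int g^p.
\end{equation*}
The second gives
\begin{equation*}
\int fg^{p-1}\le\frac{p-1}{p}\Big(\sqrt2+(2-\sqrt2)2^{-p/2}\Big)\int g^p.
\end{equation*}
We conclude by (\ref{reduction}).
\end{proof}

\begin{remark}\label{rem_compare}
The second bound in Theorem \ref{theo_explicit} exceeds (\ref{boundIZ}), which in turn is at least as large as (\ref{boundPL}) with $n=1$. For $n\ge2$ we use $A_p=p/(p-1)$ from \cite{Ma}, together with $\gamma_n\le1$ and Bernoulli's inequality. They show that the right side of (\ref{boundPL}) is at most
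\begin{equation*}
1+\Big(\frac{p-1}{2p-1}\cdot\frac1{p(p-1)}\Big)^p=1+\big(p(2p-1)\big)^{-p}.
\end{equation*}
Since $p\log(2p-1)\ge2(p-1)$ and $e^{-2}<\mu$, this is less than $1+\mu^{p-1}/p$, and hence less than the first bound in Theorem \ref{theo_explicit}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo_main}]
To obtain (\ref{asymp}) it suffices to show that
\begin{equation}\label{goal}
1-(1+\varepsilon_p)^{-p}=(1+o(1))\,\delta.
\end{equation}

\emph{The lower bound in} (\ref{goal}). Fix $\lambda>0$ and put
\begin{equation*}
Q(\lambda)=\int_{W_\lambda}(p-1)t^{p-2}\Big(\int_{E_t}(g-f)\Big)dt.
\end{equation*}
There are finitely many good $\lambda$-intervals, since each meets the compact set $\{g\ge\lambda\}\subset E_{s\lambda}$. Let $t_j(I)$ be the levels given by Lemma \ref{lem_cost}. Call a good interval $I$ \emph{isolated} if $|J_t(I)|<2|I|$ for $t=t_{-1}(I)$, and \emph{crowded} otherwise.

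For a fixed $t$, the components $J_t(I)$ attached to the isolated intervals with $t_{-1}(I)\le t\le t_1(I)$ are distinct, because each $I$ fills more than half of its component. So part 3 of Lemma \ref{lem_cost} gives
\begin{equation}\label{isolated}
\delta\sum_{I\text{ isolated}}B(I)\le(1+o(1))\,Q(\lambda).
\end{equation}

Let $\mathcal F_t$ be the family of crowded intervals with $t_{-2}(I)\le t\le t_{-1}(I)$. If $I\in\mathcal F_t$, then $J_t(I)$ contains one of the two components of $2I\setminus I$. By part 1 of Lemma \ref{lem_cost},
\begin{equation*}
\int_{2I\cap E_t}(g-f)\ge\frac{t|I|}2-O(\zeta)\lambda|I|\ge\frac{t|I|}4.
\end{equation*}
From the intervals $2I$, $I\in\mathcal F_t$, select a subfamily with the same union that covers no point more than twice. Since the intervals $I$ are disjoint, we obtain
\begin{equation*}
t\sum_{I\in\mathcal F_t}|I|\le t\,\Big|\bigcup_{I\in\mathcal F_t}2I\Big|\le16\int_{E_t}(g-f).
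\end{equation*}
Multiplying by $(p-1)t^{p-2}$ and integrating over $W_\lambda$, we find
\begin{equation*}
\frac{(p-1)^2}{p^3}\sum_{I\text{ crowded}}t_0(I)^p|I|\le16\,Q(\lambda).
\end{equation*}
By part 2 of Lemma \ref{lem_cost},
\begin{equation}\label{crowded}
\delta\sum_{I\text{ crowded}}B(I)=O(p^{-\theta})\,Q(\lambda).
\end{equation}

If a $\lambda$-interval $I$ is not good, then
\begin{equation}\label{bad}
B(I)\le p(e^\kappa\lambda)^{p-1}\int_I(g-\lambda)_+\le p\,\xi^{-9}(e^\kappa\lambda)^{p-1}\int_I(g-f).
\end{equation}
Together, (\ref{isolated}), (\ref{crowded}) and (\ref{bad}) yield
\begin{equation*}
\delta\int_\lambda^{e^\kappa\lambda}pt^{p-1}|E_t|\,dt\le(1+o(1))\,Q(\lambda)+\delta p\,\xi^{-9}(e^\kappa\lambda)^{p-1}\int_{E_{s\lambda}}(g-f).
\end{equation*}
We integrate over $\lambda>0$ with respect to $d\lambda/\lambda$. By Tonelli's theorem,
\begin{equation*}
\delta\kappa\int g^p\le\left[(1+o(1))\Big(\kappa+\frac{5\log p}{p}\Big)+O\big(\xi^{-9}e^{-(p-1)(\zeta-\kappa)}\big)\right]\int g^{p-1}(g-f).
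\end{equation*}
The bracket is $(1+o(1))\kappa$, because $p\zeta=p^{1/3}$, $p\kappa=p^{1/5}$ and $\log(1/\xi)=p^{1/4}$. Thus
\begin{equation*}
\int g^{p-1}(g-f)\ge(1-o(1))\,\delta\int g^p
\end{equation*}
uniformly in $f$, and (\ref{reduction}) gives the lower bound.

\emph{The upper bound in} (\ref{goal}). We apply Lemma \ref{lem_example} with $\tau=\theta-\sigma$, where $\sigma>0$ is small. Let $\beta=G(1-\tau)$. Solving $X(\beta)=1-\tau$, we find
\begin{equation*}
\alpha=\theta+\frac{\sigma}{2\sqrt2},\qquad\beta=\theta-\frac{\sigma}{2(1+\sqrt2)},\qquad\theta\alpha+(1-\theta)\beta=\theta.
\end{equation*}
Choose $\sigma$ so that $(\alpha/\beta)^p=p/(1+\sqrt2)$. Then $\sigma=O(p^{-1}\log p)$ and $\alpha^\theta\beta^{1-\theta}=\theta+O(\sigma^2)$.

For $x\ge0$ we have $G(x)-u(x)\le G(x)-(1-x)+\tau\chi_{\{x>1-\tau\}}$. The substitution $x=X(t)$ gives
\begin{equation*}
\int_0^\infty G^{p-1}(G-u)\le\int_0^\alpha t^{p-1}(X(t)-1+t)|X'(t)|\,dt+\tau\int_0^\beta t^{p-1}|X'(t)|\,dt.
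\end{equation*}
Both integrands are $O(t^{p-4})$, so the range $t<\theta-p^{-1/2}$ contributes $O(\theta^pe^{-\sqrt p})$. In the remaining range $X'(t)=-(1+\sqrt2)+o(1)$, and hence $X(t)-1+t=(\sqrt2+o(1))(\alpha-t)$. By Lemma \ref{lem_example} and the case of equality in (\ref{amgm}),
\begin{equation*}
1-(1+\varepsilon_p)^{-p}\le(1+o(1))\,q\Big(\frac{\sqrt2}p\alpha^p+\beta^p\Big)=(1+o(1))\,\delta.
\end{equation*}
This proves (\ref{goal}), and with it (\ref{asymp}).

\emph{Proof of} (\ref{order}). By (\ref{asymp}), it remains to bound $(p-1)\varepsilon_p$ above and below on each interval $1<p\le p_0$. Since $M\chi_{[-1,1]}(x)=1/(1+|x|)$ for $|x|>1$, we have $(1+\varepsilon_p)^p\le1+2^{1-p}/(p-1)$, and so $(p-1)\varepsilon_p\le1$. In the other direction, Theorem \ref{theo_explicit} gives
\begin{equation*}
(p-1)\varepsilon_p\ge(p-1)\left[\Big(\frac{p}{p-\mu^{p-1}}\Big)^{1/p}-1\right].
\end{equation*}
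The right side is positive and continuous for $p>1$, and it tends to $1/(1-\log\mu)>0$ as $p\to1$. Hence it is bounded away from zero on $(1,p_0]$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{IJN} P. Ivanisvili, B. Jaye and F. Nazarov, \emph{Lower bounds for uncentered maximal functions in any dimension}, Int. Math. Res. Not. IMRN (2017), no. 8, 2464--2479.

\bibitem{IZ} P. Ivanisvili and S. Zbarsky, \emph{Centered Hardy--Littlewood maximal operator on the real line: lower bounds}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), no. 4, 339--344.

\bibitem{Ko} S. Korry, \emph{Fixed points of the Hardy-Littlewood maximal operator}, Collect. Math. \textbf{52} (2001), 289--294.

\bibitem{Ler} A. K. Lerner, \emph{Some remarks on the Fefferman-Stein inequality}, J. Anal. Math. \textbf{112} (2010), 329--349.

\bibitem{Ma} J. Madrid, \emph{The norm of the centered Hardy--Littlewood maximal operator}, preprint (2026), arXiv:2609.12440.

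\bibitem{PL} F. J. P\'erez L\'azaro, \emph{Lower bounds for the centered Hardy-Littlewood maximal operator on the real line}, J. Math. Anal. Appl. \textbf{486} (2020), no. 2; arXiv:1908.08425.

\bibitem{Zb} S. Zbarsky, \emph{Lower bounds and fixed points for the centered Hardy--Littlewood maximal operator}, J. Geom. Anal. \textbf{31} (2021); arXiv:1908.08487.

\end{thebibliography}

\end{document}
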